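\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\KK{\mathcal K}
\def\f{\varphi}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\Log{{\rm Log\,}}
\def\supp{{\rm supp\,}}
\def\OX{\overline X}
\def\OEE{\overline E}
\def\pr{\noindent{\bf Proof:}\\ }
\def\HF{\hfill$\diamondsuit$\par\medskip}

\title{\bf All the interpolation spaces between\\ grand, small or classical Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that any two grand, small or classical Lebesgue spaces form a Calder\'on couple, so that the $K$-method produces all of their interpolation spaces. We then allow arbitrary generating functions. In this generality we compute the $K$-functional of every couple up to absolute constants, and we find a necessary and sufficient condition for the Calder\'on property. The condition always holds for one grand and one small space. It can fail for two grand spaces, even when their generating functions are doubling. For such doubling couples we still describe all the interpolation spaces, by a $K$-functional with several terms.
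\end{abstract}

\tableofcontents

\section{Introduction. Main results}

For a Banach couple $\OX=(X_0,X_1)$, $f\in X_0+X_1$ and $t>0$, write
$$K(f,t)=K(f,t;X_0,X_1)=\inf_{f=f_0+f_1}\big(\|f_0\|_{X_0}+t\|f_1\|_{X_1}\big).$$
An operator $T:\OX\to\overline Y$ is a linear map on $X_0+X_1$ which is bounded from $X_i$ to $Y_i$ for $i=0,1$. Its norm is the larger of the two norms. We call $\OX$ a {\it Calder\'on couple} if $K(g,\cdot)\le K(f,\cdot)$ implies $g=Tf$ for some $T:\OX\to\OX$. It is a {\it uniform} Calder\'on couple if $\|T\|$ can be bounded independently of $f$ and $g$.

By the theorem of Brudny\u\i\ and Krugljak \cite{BK}, the interpolation spaces of a uniform Calder\'on couple are exactly its {\it $K$-spaces}. These are the spaces with a norm equivalent to $\|K(f,\cdot)\|_\Psi$, where $\Psi$ is a Banach function lattice on $(0,\infty)$ containing $\min(1,t)$. If $\OX$ is not a Calder\'on couple, then some orbit $\{Tf\,:\ T:\OX\to\OX\}$ is an interpolation space but not a $K$-space.

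Our functions are defined on $(0,1)$; any open set of measure one is isomorphic to it as a measure space. We denote by $f_*$ the decreasing rearrangement of $|f|$. For a rearrangement-invariant (r.i.) space $X$ in the sense of \cite{BS}, $X'$ is the associate space and $\Phi_X(t)=\|\chi_{(0,t)}\|_X$ is the fundamental function.

\begin{defi}{\bf (Generalized grand and small spaces)}\\
Let $w:[0,1]\to[0,\infty)$ be any bounded function, $w\not\equiv0$. The grand space $G_w$ with generating function $w$ is defined by the norm
$$\|f\|_{G_w}=\sup_{u:\,w(u)>0}w(u)\|f\|_{L^{1/u}}.$$
A small space is the associate space of a grand space.
\end{defi}

The $G_w$ are the spaces $G\psi$ of \cite{OS}, indexed by the reciprocal exponent. For $1<p<\infty$ and $\alpha>0$, the function $w(u)=(u-\frac1p)_+^{\alpha/p}$ gives the grand Lebesgue space $L^{p),\alpha}$, and $L^{(p,\alpha}=(L^{p'),\alpha})'$ is the small Lebesgue space (see \cite{FK,DF} for their norms in terms of $f_*$). The function $w(u)=u^\alpha$ gives $\exp L^{1/\alpha}$, whose associate is $L(\Log L)^\alpha$. Every $L^p$ is both grand and small.

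Fiorenza, Formica, Gogatishvili, Kopaliani and Rakotoson \cite{FFGKR} identified $(L^{p),\alpha},L^{q),\alpha})_{\theta,r}$, $p<q$, as a Lorentz--Zygmund space, and $(L^{p),1},L^{(p,1})_{\theta,r}$ as a $G\Gamma$-space. Their results were extended to other parameters and to slowly varying weights in \cite{FFGR,FS,Do,DFS2}, and to $(L^{p),\alpha},L^{(p,\beta})$ in \cite{DFS1}. Limiting Holmstedt formulae, under monotonicity assumptions on a quotient of the weights, are proved in \cite{AFG}. These works compute particular families of $K$-spaces. Our aim is to find {\it all} the interpolation spaces. For two classical Lebesgue spaces this is known \cite{Sp}.

\begin{theo}\label{tA}\ \\
Let $X_0,X_1$ be any two of the spaces
$$L^{p),\alpha},\ L^{(p,\alpha}\ \ (1<p<\infty),\qquad L^p\ \ (1\le p\le\infty),\qquad \exp L^{1/\alpha},\ L(\Log L)^\alpha,$$
with $p$ and $\alpha>0$ chosen independently for each. Then $(X_0,X_1)$ is a uniform Calder\'on couple. Its interpolation spaces are therefore exactly its $K$-spaces.
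\end{theo}

The next theorem makes these spaces explicit. It needs no hypothesis on the generating functions. We put $\Phi_i=\Phi_{X_i}$ and $\rho=\Phi_0/\Phi_1$.

\begin{theo}\label{tB}\ \\
Let each of $X_0,X_1$ be a grand or a small space. Then, with absolute constants,
\begin{equation}\label{eK}
K(f,t;X_0,X_1)\approx\big\|f_*\chi_{\{\rho\le t\}}\big\|_{X_0}+t\big\|f_*\chi_{\{\rho>t\}}\big\|_{X_1}.
\end{equation}
For $0<\theta<1$ and $1\le r\le\infty$, with constants depending only on $\theta$,
\begin{equation}\label{eR}
\|f\|_{(X_0,X_1)_{\theta,r}}\approx\Big\|\Big(2^{-\theta m}\big\|f_*\chi_{\{2^m\le\rho<2^{m+1}\}}\big\|_{X_0}\Big)_{m\in\Z}\Big\|_{\ell^r}.
\end{equation}
\end{theo}

A formula of type (\ref{eK}) is used in \cite[Lemma 2.1]{FFGKR}, under integral conditions which fail in their critical case $p=q$. Here $\rho$ need not even be monotone.

It is natural to ask whether Theorem \ref{tA} also holds for all generating functions. It does not, and we can say exactly when it holds. For $n\in\N=\{1,2,\dots\}$ let $Q_n=[2^{-n},2^{1-n})$, and call
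$$\la(n)=\lfloor\log_2\rho(2^{-n})\rfloor$$
the {\it level} of $n$. A {\it section} is a finite nonempty set $A\subset\N$ on which $\la$ is injective. We set
$$\sigma_i(A)=\Big\|\sum_{n\in A}\frac{\chi_{Q_n}}{\Phi_i(2^{-n})}\Big\|_{X_i}.$$
Formula (\ref{esigma}) below computes this number from $\Phi_i$ by counting points.

\begin{theo}\label{tC}\ \\
Let each of $X_0,X_1$ be a grand or a small space. The following are equivalent:
\begin{enumerate}
\item $(X_0,X_1)$ is a Calder\'on couple;
\item $(X_0,X_1)$ is a uniform Calder\'on couple;
\item there is a constant $C$ such that, for $i=0,1$,
\begin{equation}\tag{S}
\sigma_i(A)\le C\sigma_i(B)\quad\hbox{for all sections $A,B$ with }\la(A)=\la(B).
\end{equation}
\end{enumerate}
\end{theo}

\begin{coro}\label{cA}\ \\
Condition {\rm(S)} holds if $\rho$ is equivalent to a monotone function. It holds for every couple consisting of one grand and one small space.
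\end{coro}

Let $1<p<\infty$, and let $\delta:(0,1]\to(0,\infty)$ be {\it doubling}, by which we mean nondecreasing with $\delta(2\eps)\le C\delta(\eps)$. We write $G^p_\delta$ for $G_w$, where $w(u)=\delta(u-\frac1p)$ for $u>\frac1p$ and $w(u)=0$ otherwise. An equivalent norm is the supremum of $\delta(\eps)\|f\|_{L^{p-\eps}}$ over small $\eps>0$; compare \cite{CFG}. Condition (S) already fails for some couples of these spaces. To treat them we need a finer functional, modelled on the $\pm$ method of Gustavsson and Peetre \cite{GP}.

\begin{defi}{\bf ($K$-functional with several terms)}\\
For $N\ge1$ and positive numbers $a_1,\dots,a_N$, $b_0,\dots,b_{N-1}$, let
$$\KK_{a,b}(f;X_0,X_1)=\inf_{f=f_0+\dots+f_N}\max\Big\{\max_\pm\Big\|\sum_{k=1}^N\pm a_kf_k\Big\|_{X_0},\ \max_{0\le k<N}b_k\|f_k\|_{X_1}\Big\}.$$
We write $g\preceq f$ if $\KK_{a,b}(g;X_i,X_{1-i})\le\KK_{a,b}(f;X_i,X_{1-i})$ for $i=0,1$ and all $N,a,b$.
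\end{defi}

The case $N=1$ gives the $K$-functional, up to a factor $2$.

\begin{theo}\label{tD}\ \\
Let $1<p<\infty$ and $X_i=G^p_{\delta_i}$, with $\delta_0,\delta_1$ doubling.
\begin{enumerate}
\item One can choose $\delta_0,\delta_1$ so that $X_0\subset X_1$ and neither $(X_0,X_1)$ nor $(X_0',X_1')$ is a Calder\'on couple.
\item For all $\delta_0,\delta_1$, the relation $g\preceq f$ implies $g=Tf$ for some $T:\OX\to\OX$ whose norm is bounded independently of $f,g$. Consequently, an intermediate Banach space $Z$ is an interpolation space for $\OX$ if and only if, for some $C$, $g\preceq f\in Z$ implies $g\in Z$ and $\|g\|_Z\le C\|f\|_Z$.
\end{enumerate}
\end{theo}

The couples $(G^p_{\delta_0},G^q_{\delta_1})$ with $p\ne q$ fall under Corollary \ref{cA}, and the associate couples for $p=q$ are treated in Corollary \ref{cdual}. For couples which fail (S) and lie outside the doubling class, we obtain the $K$-spaces but do not describe the other interpolation spaces.

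\section{Notations. Preliminary Lemmas}

The constants implicit in $\lesssim$ and $\approx$ are absolute in Sections 2 and 3, unless we say otherwise. Later they may depend on the couple. For $0\le u\le1$ we denote by $|z|_u$ the norm of a sequence $z$ in $\ell^{1/u}$. If $z$ has at most $N$ nonzero terms, then
\begin{equation}\label{eH}
|z|_u\le N^{|u-v|}|z|_v.
\end{equation}
The symbol $\chi_A$ also stands for multiplication by $\chi_A$. A {\it truncation} of a sequence $x$ is a sequence $x\chi_{[1,n]}$. A {\it finite matrix} is one with finitely many nonzero entries.

Put $Jx=\sum_nx_n\chi_{Q_n}$. Given an r.i.\ space $X$, let $E=E(X)$ be the sequence lattice with norm $\|x\|_E=\|Jx\|_X$. It has the Fatou property, and the unit vector $e_n$ has norm $\f(n)=\Phi_X(2^{-n})$. Taking the mean values on the sets $Q_n$ defines a contraction $\mathcal A:X\to E$ with $\mathcal AJ={\rm Id}$. For a couple of r.i.\ spaces we write $\OEE=(E_0,E_1)$, $\|\cdot\|_i=\|\cdot\|_{E_i}$ and $\f_i(n)=\Phi_i(2^{-n})$. Finally, let $f^\flat=(f_*(2^{-n}))_{n\in\N}$.

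\begin{lem}\label{lred}\
\begin{enumerate}
\item For $f\in X_0+X_1$ there are operators $\OX\to\OEE$ and $\OEE\to\OX$, of norm at most $2$, which send $f$ to $f^\flat$ and $f^\flat$ to $f$. Moreover, $\OX$ is a (uniform) Calder\'on couple if and only if $\OEE$ is.
\item If every truncation of $y$ is the image of $x$ under an operator on $\OEE$ of norm at most $C$, then so is $y$.
\end{enumerate}
\end{lem}
\pr
If $\int_0^tg_*\le\int_0^tf_*$ for all $t$, then $g=Tf$ for a contraction $T$ on $(L^1,L^\infty)$, and such a $T$ is a contraction on every r.i.\ space (Calder\'on's theorem, \cite[Chapter 3, \S2]{BS}). Since $f_*(s)\le Jf^\flat(s)\le f_*(s/2)$, we can pass from $f$ to $Jf^\flat$ and back. The maps $J$ and $\mathcal A$ pass from any $x$ to $Jx$ and back. This proves 1.

For 2, take the coordinatewise limit of the operators along a free ultrafilter. The Fatou property preserves the bound $C$.\HF

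From now on $X$ is grand or small. We put $\kappa=0$ in the first case and $\kappa=1$ in the second. Let $F=\log_2\f$. Since
$$\Phi_{G_w}(t)=\sup_uw(u)t^u,\qquad \Phi_X(t)\Phi_{X'}(t)=t,$$
the sequence $F$ is convex if $X$ is grand and concave if $X$ is small. In both cases $0\le F(n)-F(n+1)\le1$.

For $u\in[0,1]$, call an interval of $\N$ {\it $u$-flat} if the oscillation of $F(n)+un$ on it is at most $1$. Call it {\it flat} if it is $u$-flat for some $u$. We divide $\N$ into consecutive intervals, the {\it blocks} of $X$, each being the longest flat interval that starts at the first point not yet used. There may be an infinite last block; it is flat by compactness of $[0,1]$. For each block $I$ we fix $u_I$ such that $I$ is $u_I$-flat. We note two facts.
\begin{itemize}
\item[(F1)] A flat interval meets at most two blocks. Otherwise it would contain a block and the next point.
\item[(F2)] If $H$ is both $u$-flat and $v$-flat, then $|z|_u\le4|z|_v$ for $z$ supported in $H$. Indeed $|u-v|(\#H-1)\le2$, and we use (\ref{eH}) and $N\le2^{N-1}$.
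\end{itemize}

\begin{lem}\label{lblock}{\bf (Block form of the norm)}\\
One has $\|x\|_E\approx M(\f x)$, where $M(z)=\Big|\big(|z\chi_I|_{u_I}\big)_I\Big|_\kappa$ and $I$ runs over the blocks.
\end{lem}
\pr
Let first $X=G_w$. If $w(v)>0$, the sequence $c_v(n)=F(n)+vn-\log_2w(v)$ is convex and nonnegative, and
\begin{equation}\label{ecv}
w(v)\|Jx\|_{L^{1/v}}=|2^{-c_v}\f x|_v.
\end{equation}
Each set $\{j\le c_v<j+1\}$ is a union of at most two $v$-flat intervals. By (F1) and (F2), the quantity (\ref{ecv}) is at most $16\sum_{j\ge0}2^{-j}M(\f x)$. This is the upper bound for $\|x\|_E$.

For the lower bound, let $H=[a,b]$ be a finite subinterval of a block $I$, and $u=u_I$. We must show that $|\f x\chi_H|_u\lesssim\|x\|_E$. This is clear if $b-a\le1$. Otherwise let $n_0=\lfloor(a+b)/2\rfloor$, and choose $v$ with $c_v(n_0)\le1$. By flatness,
$$|c_v(n)-c_v(n_0)-(v-u)(n-n_0)|\le1\qquad(n\in H).$$
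We have $c_v(a),c_v(b)\ge0$, and both $n_0-a$ and $b-n_0$ are at least $(b-a)/3$. Hence $|v-u|(b-a)\le6$, and then $c_v\le8$ on $H$. Now (\ref{eH}) and (\ref{ecv}) give $|\f x\chi_H|_u\le2^6|\f x\chi_H|_v\le2^{14}\|x\|_E$.

Let now $X=G_w'$. An interval is $u$-flat for $X$ exactly when it is $(1-u)$-flat for $G_w$, so the two spaces have the same blocks. Using $\mathcal A$, we see that $E(X)$ is the associate of $E(G_w)$ for the pairing $\sum2^{-n}x_ny_n$. The product of the two sequences $\f$ is $2^{-n}$, so the result follows by duality.\HF

In particular, with $I$ running over the blocks of $X_i$ which meet $A$,
\begin{equation}\label{esigma}
\sigma_i(A)\approx\begin{cases}\max_I\ \#(A\cap I)^{u_I}&\hbox{if $X_i$ is grand},\\[2pt]
\sum_I\ \#(A\cap I)^{u_I}&\hbox{if $X_i$ is small}.\end{cases}
\end{equation}

\begin{lem}\label{losc}\ \\
Let $u\in[0,1]$ and $d\in\N$. Suppose that the oscillation of $F(n)+un$ on a set $H\subset\N$ is at most $d$. Then $H$ meets at most $4d$ blocks, and $\|x\|_E\approx|\f x|_u$ for $x$ supported in $H$, with constants depending only on $d$.
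\end{lem}
\pr
The sequence $F(n)+un$ is convex or concave, so it consists of at most two monotone pieces. Hence $H$ is covered by $2d$ intervals which are $u$-flat. Apply (F1), (F2) and Lemma \ref{lblock}.\HF

\noindent{\bf Remarks on the method}\\
The passage to $E(X)$, the use of interlaced rank one operators and the thinning argument of Section 4 follow Kalton \cite{Ka}. For couples with separated Boyd indices he reduces the Calder\'on property to shift properties of $E_0$ and $E_1$. Given Lemma \ref{lblock}, this offers another route to the case of distinct exponents in Theorem \ref{tA}. His exponentially separated couples are those for which $\f_0/\f_1$ varies geometrically in $n$, whereas our quotient may vary slowly and oscillate. We therefore sort the coordinates by level instead of by position. For $L^{p),1}$, the blocks are comparable with the intervals between the points $2^{1-2^k}$ used in \cite[Section 6]{FFGKR}.

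\section{Computation of the $K$-functional and of the spaces $(X_0,X_1)_{\theta,r}$}

Let each of $X_0,X_1$ be grand or small, with corresponding $F_i$, $\kappa_i$, $M_i$. Then $\la=\lfloor F_0-F_1\rfloor$, so $|\la(n+1)-\la(n)|\le1$ and $\la$ maps intervals onto intervals. We put
$$D_m=\{\la=m\},\qquad\Delta_m=\chi_{D_m},\qquad P_{\le m}=\chi_{\{\la\le m\}},\qquad P_{\ge m}=\chi_{\{\la\ge m\}}.$$

\begin{lem}\label{llevel}\ \\
If $x$ is supported in $D_m$, then $\|x\|_0\approx2^m\|x\|_1$.
\end{lem}
\pr
Let $I$ be a block of $X_0$ and $u=u_I$. The oscillation of $F_1(n)+un$ on $I\cap D_m$ is at most $2$. By Lemma \ref{losc}, the set $I\cap D_m$ meets at most $8$ blocks of $X_1$, and
\begin{equation}\label{eloc}
\|z\|_0\approx|\f_0z|_u\approx2^m|\f_1z|_u\approx2^m\|z\|_1\qquad\hbox{if }\supp z\subset I\cap D_m.
\end{equation}
Likewise, if $I'$ is a block of $X_1$, then $I'\cap D_m$ meets at most $8$ blocks of $X_0$. Thus Lemma \ref{lblock} gives
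$$\|x\|_i\approx\Big|\big(\|x\chi_{I\cap I'}\|_i\big)_{I,I'}\Big|_{\kappa_i},\qquad i=0,1.$$
If $\kappa_0=\kappa_1$, we conclude by (\ref{eloc}).

If $\kappa_0\ne\kappa_1$, one $F_i$ is convex and the other is concave. Then $D_m$ is a union of at most two intervals. Let $[a,b]\subset D_m$, $a<b$, and let $L_i$ be the affine function equal to $F_i$ at $a$ and $b$. On $[a,b]$ the functions $L_0-F_0$ and $F_1-L_1$ have the same constant sign. Their sum $(L_0-L_1)-(F_0-F_1)$ lies in $[-1,1]$. So $[a,b]$ is flat for $X_0$. By (F1), $D_m$ meets at most four blocks of $X_0$, and (\ref{eloc}) applies again.\HF

Summing a geometric series, we obtain
\begin{equation}\label{esep}
\|P_{\le m}z\|_0\lesssim2^m\|z\|_1,\qquad2^m\|P_{\ge m}z\|_1\lesssim\|z\|_0.
\end{equation}
Applied to the two terms of a decomposition of $x$, this gives the lower bound in
\begin{equation}\label{eKE}
K(x,2^m;E_0,E_1)\approx\max\big\{\|P_{\le m}x\|_0,\ 2^m\|P_{\ge m}x\|_1\big\}.
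\end{equation}
The upper bound comes from $x=P_{\le m}x+P_{\ge m+1}x$.

\medskip\noindent{\bf Proof of Theorem \ref{tB}}\\
The inequality $\lesssim$ in (\ref{eK}) holds because $K(f,t)=K(f_*,t)$. For the converse, note that $\frac12\le\rho(s)/\rho(2^{-n})\le2$ for $s\in Q_n\cup Q_{n+1}$. So, if $2^m\le t<2^{m+1}$,
$$f_*\chi_{\{\rho\le t\}}\le JP_{\le m+1}f^\flat,\qquad f_*\chi_{\{\rho>t\}}\le JP_{\ge m-1}f^\flat.$$
Now use (\ref{eKE}) and Lemma \ref{lred}.

Let $d_m=\|f_*\chi_{\{2^m\le\rho<2^{m+1}\}}\|_{X_0}$. By (\ref{eK}), $d_m\lesssim K(f,2^m)$. On the other hand $f_*\ge f_*(2^{-n})$ on $Q_{n+1}$, and dilation by $2$ has norm at most $2$ on $X_0$. Hence $\|\Delta_jf^\flat\|_0\le2(d_{j-1}+d_j+d_{j+1})$. By Lemmas \ref{lred} and \ref{llevel},
$$K(f,2^m)\lesssim\sum_j\min(1,2^{m-j})\|\Delta_jf^\flat\|_0\lesssim\sum_j\min(1,2^{m-j})\,d_j.$$
Multiply by $2^{-\theta m}$ and apply Young's inequality on $\Z$ to get (\ref{eR}).\HF

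\section{Characterization of the Calder\'on couples}

Two lemmas prepare the proof that (S) is sufficient.

\begin{lem}\label{lsec}\ \\
Assume {\rm(S)}. Let $I$ be a block of $X_i$, and let $A$ be a section with $\la(A)\subset\la(I)$. Then $M_i(z)\approx|z|_{u_I}$ for all $z$ supported in $A$, uniformly in $I$ and $A$.
\end{lem}
\pr
Put $u=u_I$. Every nonempty $A'\subset A$ has the same levels as some section contained in $I$. So $M_i(\chi_{A'})\approx(\#A')^u$ by (S). Take $A'=A\cap I'$, where $I'$ is a block of $X_i$ meeting $A$. This gives $\#(A\cap I')^{|u-u_{I'}|}\lesssim1$. Next take one point of $A$ from each of the $N$ blocks that meet $A$. This gives $N^{|u-\kappa_i|}\lesssim1$. By (\ref{eH}), both the inner and the outer exponents in $M_i(z)$ can be replaced by $u$.\HF

Given integers $m_1<\dots<m_N$, we put $m_0=-\infty$, $m_{N+1}=+\infty$ and
\begin{equation}\label{eUV}
U_j=\{m_{j-1}<\la\le m_j\},\qquad V_j=\{m_j\le\la<m_{j+1}\},\qquad1\le j\le N.
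\end{equation}

\begin{lem}\label{lglue}\ \\
Assume {\rm(S)}. Let $T_1,\dots,T_N$ be finite matrices of norm at most $1$ on $E_i$. Suppose that $T_j=\chi_{V_j}T_j\chi_{U_j}$ for all $j$, or that $T_j=\chi_{U_j}T_j\chi_{V_j}$ for all $j$. Then $\|\sum_jT_j\|_{E_i\to E_i}\lesssim1$.
\end{lem}
\pr
After conjugation by $\f_i$ and division by a constant, we may work with the norm $M=M_i$. We shall use (S) only through the conclusion of Lemma \ref{lsec}. That conclusion passes to the dual norm of $M$, which has the same blocks and the exponents $1-u_I$, $1-\kappa_i$. Transposition exchanges the two hypotheses on the $T_j$. So we may assume $\kappa_i=0$.

Fix a block $I$, and put $u=u_I$ and $R=\la(I)$. For finitely supported $z$ let $\hat z_m=M(\Delta_mz)$. We claim that
\begin{equation}\label{ehat}
M(z)\approx|\hat z|_u\qquad\hbox{if }\la(\supp z)\subset R.
\end{equation}
Let $I'$ be a block meeting $\supp z$, and $R'=\la(I'\cap\supp z)$. Lemma \ref{lsec}, for a section inside $I'$ with levels $R'$, gives
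$$|z\chi_{I'}|_{u_{I'}}\le|\hat z\chi_{R'}|_{u_{I'}}\lesssim|\hat z|_u.$$
This is the upper bound. For each $m$ with $\hat z_m\ne0$, choose a block at which the maximum defining $M(\Delta_mz)$ is attained, and a point $n_m\in D_m$ in that block. Then $M(z)\ge M(\sum\hat z_me_{n_m})\approx|\hat z|_u$, again by Lemma \ref{lsec}. This proves (\ref{ehat}).

Now let $z$ be any finitely supported sequence. Let $z^j$ be $z\chi_{U_j}$ under the first hypothesis and $z\chi_{V_j}$ under the second. Then $M(T_jz)\le M(z^j)$. The $z^j$ occupy disjoint sets of levels, and so do the $T_jz$. The levels of both $z^j$ and $T_jz$ lie in $W_j=(m_{j-1},m_{j+1})\cap\Z$.

Each integer belongs to at most two of the $W_j$. So at most four of them meet the interval $R$ without being contained in it. Using (\ref{ehat}) twice, we get
$$\Big|\chi_I\sum_jT_jz\Big|_u\le4M(z)+\Big|\big(M(z^j)\big)_{j:\,W_j\subset R}\Big|_u\lesssim M(z)+|\hat z\chi_R|_u\lesssim M(z).$$
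Take the supremum over $I$.\HF

\noindent{\bf Proof of Theorem \ref{tC}}\\
By Lemma \ref{lred} we may work with $\OEE$. Clearly 2 implies 1.

\smallskip\noindent{\it 3 implies 2.} Let $K(y,\cdot)\le K(x,\cdot)$. By Lemma \ref{lred} we may assume that $y$ is finitely supported and nonzero. Use (\ref{eKE}) and the Fatou property. After replacing $x$ by an absolute multiple of a long truncation, each of the finitely many $m\in\la(\supp y)$ satisfies
$$\|P_{\le m}y\|_0\le\|P_{\le m}x\|_0\qquad\hbox{or}\qquad\|P_{\ge m}y\|_1\le\|P_{\ge m}x\|_1.$$
Let $y^0$ be the restriction of $y$ to the levels at which the first inequality holds, and let $y^1=y-y^0$. By monotonicity in $m$,
$$\|P_{\le m}y^0\|_0\le\|P_{\le m}x\|_0,\qquad\|P_{\ge m}y^1\|_1\le\|P_{\ge m}x\|_1\qquad\hbox{for all }m\in\Z.$$

Put $h(m)=\|P_{\le m}x\|_0$. Let $m_1$ be the least $m$ with $h(m)>0$. Let $m_{j+1}$ be the least $m$ with $h(m)\ge2h(m_j)$, as long as there is one. The process stops at some $m_N$. With the notation (\ref{eUV}),
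$$y^0=\sum_jy^0\chi_{V_j},\qquad\|y^0\chi_{V_j}\|_0\le2h(m_j)\le4\|x\chi_{U_j}\|_0.$$
The Hahn--Banach theorem gives finite matrices $T_j=\chi_{V_j}T_j\chi_{U_j}$, of rank at most one, with $T_jx=y^0\chi_{V_j}$ and norm at most $4$ on $E_0$. By (\ref{esep}),
$$\|T_jz\|_1\lesssim2^{-m_j}\|T_jz\|_0\lesssim2^{-m_j}\|P_{\le m_j}z\|_0\lesssim\|z\|_1.$$
By Lemma \ref{lglue}, $\sum_jT_j$ has norm $\lesssim1$ on both $E_0$ and $E_1$. It sends $x$ to $y^0$.

To obtain $y^1$, repeat the construction with $\|P_{\ge m}x\|_1$ in place of $h(m)$, starting from the highest level. This gives matrices $T_j=\chi_{U_j}T_j\chi_{V_j}$, to which Lemma \ref{lglue} applies as well.

\smallskip\noindent{\it 1 implies 3.} Suppose that (S) fails for the index $i$. Given $L,R\in\N$, take sections $A,B$ with the same levels and $\sigma_i(A)\ge(L^2+2R+1)\sigma_i(B)$. Note that $\sigma_i(B)\ge1$. Removing the levels in $[-R,R]$ lowers $\sigma_i(A)$ by at most $2R+1$. Keeping then a suitable residue class of levels modulo $L$, we get sections $A_L,B_L$ with a common set of levels $\Lambda_L$ and
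\begin{equation}\label{ebad}
\sigma_i(A_L)\ge L\,\sigma_i(B_L).
\end{equation}
We do this for $L=1,2,\dots$, choosing $R$ at each step to exceed by $L$ the absolute values of all earlier levels. Then each $m\in\Lambda_L$ is at distance at least $L$ from the other points of $\Lambda=\bigcup_L\Lambda_L$.

For $m\in\Lambda_L$ let $a_m\in A_L$ and $b_m\in B_L$ be the points of level $m$. Put
$$x^m=\frac{2^{m/2}}{\f_0(b_m)}e_{b_m},\qquad y^m=\frac{2^{m/2}}{\f_0(a_m)}e_{a_m},\qquad x=\sum_{m\in\Lambda}x^m,\qquad y=\sum_{m\in\Lambda}y^m.$$
Both $x^m$ and $y^m$ have norm $2^{m/2}$ in $E_0$ and norm $\approx2^{-m/2}$ in $E_1$. Hence $x,y\in E_0+E_1$, and
$$K(y,t)\lesssim\sum_{m\in\Lambda}\min(2^{m/2},t2^{-m/2})\lesssim\sup_{m\in\Lambda}\min(2^{m/2},t2^{-m/2})\lesssim K(x,t).$$
Suppose that $y=Tx$ for some $T:\OEE\to\OEE$. For $m\in\Lambda_L$,
$$\Big\|\sum_{j<m}x^j\Big\|_0+2^m\Big\|\sum_{j>m}x^j\Big\|_1\lesssim2^{(m-L)/2}.$$
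Looking at the coordinate $a_m$ of $y-Tx^m$, we deduce
$$\Big|1-\frac{\f_0(a_m)}{\f_0(b_m)}(Te_{b_m})_{a_m}\Big|\lesssim2^{-L/2}\|T\|.$$
Since $a_m$ and $b_m$ have the same level, it follows that $\f_i(a_m)|(Te_{b_m})_{a_m}|\ge\f_i(b_m)/4$ when $L$ is large.

The operator $\sum_{m\in\Lambda_L}\chi_{\{a_m\}}T\chi_{\{b_m\}}$ has norm at most $\|T\|$, because it is the average of $(\sum\eps_m\chi_{\{a_m\}})T(\sum\eps_m\chi_{\{b_m\}})$ over all signs $\eps_m$. Applying it to $\sum_{m\in\Lambda_L}e_{b_m}/\f_i(b_m)$, we get $\sigma_i(A_L)\le4\|T\|\sigma_i(B_L)$ for large $L$. This contradicts (\ref{ebad}). So $\OEE$ is not a Calder\'on couple.\HF

\noindent{\bf Proof of Corollary \ref{cA} and of Theorem \ref{tA}}\\
Suppose that $|\la-\mu|\le d$ for a monotone sequence $\mu$. Fix $i$, and call a level {\it shared} if it is attained in two different blocks of $X_i$. A shared level in $\la(I)$ lies within $d$ of the value of $\mu$ at an endpoint of the block $I$. So $\la(I)$ contains at most $4d+2$ shared levels.

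It suffices to check (S) when all the levels of $A$ are shared, and when none is. In the first case (\ref{esigma}) gives $\sigma_i(A)\approx(\#A)^{\kappa_i}\approx\sigma_i(B)$. In the second case $\#(A\cap I)=\#(B\cap I)$ for every block $I$, and (\ref{esigma}) applies again.

If one space is grand and the other is small, then $F_0-F_1$ is convex or concave. It is therefore eventually monotone, and so at bounded distance from a monotone sequence. This proves the corollary.

Each space in Theorem \ref{tA} has a fundamental function equivalent to some $t^a(1-\Log t)^b$. So $\rho$ has the same form, and it is equivalent to a monotone function. Theorem \ref{tC} applies.\HF

\section{The critical case $p=q$. Interpolation spaces beyond the $K$-method}

\begin{lem}\label{ldoub}\ \\
Let $X=G^p_\delta$ with $\delta$ doubling. Then $\f(n)\approx2^{-n/p}\delta(1/n)$. On each block, $\delta(1/n)$ is constant up to a factor independent of the block. Moreover $\|x\|_E\approx\sup_I|\f x\chi_I|_{1/p}$.
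\end{lem}
\pr
We have $2^{n/p}\f(n)=\sup_{0<\eps\le1/p'}\delta(\eps)2^{-n\eps}$. For the lower bound take $\eps=1/(np')$. For the upper bound use $\delta(\eps)\lesssim(1+n\eps)^c\delta(1/n)$, where $c$ depends on the doubling constant.

Let $a<b$ lie in a block $I$, and let $n_0=\lfloor(a+b)/2\rfloor$. Then $\delta(1/n_0)\approx\delta(1/b)$. Comparing $F(n_0)$ with $F(b)$ gives $|u_I-\frac1p|(b-n_0)\lesssim1$, and so $|u_I-\frac1p|(b-a)\lesssim1$. Thus $F(n)+n/p$ has bounded oscillation on $I$. This is the second assertion. The third follows from Lemmas \ref{lblock} and \ref{losc}.\HF

We first complete the description of the critical couple of \cite[Theorem 1.3]{FFGKR} and \cite{DFS1}. For $k\ge0$ put $c_k(x)=\big(\sum_{2^k\le n<2^{k+1}}2^{-n}|x_n|^p\big)^{1/p}$.

\begin{coro}\ \\
Let $1<p<\infty$ and $\alpha,\beta>0$. The interpolation spaces of $(L^{p),\alpha},L^{(p,\beta})$ are exactly the spaces with a norm equivalent to $\|(c_k(f^\flat))_k\|_Y$, where $Y$ is an interpolation space of $\big(\ell^\infty(2^{-k\alpha/p}),\ell^1(2^{k\beta/p'})\big)$.
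\end{coro}
\pr
By Lemma \ref{ldoub}, a block of $L^{p),\alpha}$ meets boundedly many intervals $[2^k,2^{k+1})$. By Lemma \ref{losc}, each such interval meets boundedly many blocks. So $\|x\|_0\approx\sup_k2^{-k\alpha/p}c_k(x)$. The same fact for $L^{p'),\beta}$ gives, by duality, $\|x\|_1\approx\sum_k2^{k\beta/p'}c_k(x)$. Hence $K(f,t)$ is equivalent to the $K$-functional of $(c_k(f^\flat))_k$ in the sequence couple. Both couples are uniform Calder\'on couples, by Theorem \ref{tA} and by Sparr's theorem on weighted Lebesgue spaces \cite{Sp}. So on both sides the interpolation spaces are the $K$-spaces.\HF

\noindent{\bf Proof of Theorem \ref{tD}, part 1}\\
Let $\gamma_0(s)$ be the measure of $[0,s]\cap\bigcup_{j\ge1}[j^2,j^2+j]$, and let $\gamma_1(s)=s-\gamma_0(s)$. Define $\delta_i(2^{-s})=2^{-\gamma_i(s)}$ for $s\ge0$. These functions are doubling. The difference $\gamma_1-\gamma_0$ falls from $j$ to $0$ on $[j^2,j^2+j]$, and rises from $0$ to $j+1$ on $[j^2+j,(j+1)^2]$. In particular $\delta_1\le\delta_0$, so $X_0\subset X_1$.

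By Lemma \ref{ldoub}, $\la(n)=(\gamma_1-\gamma_0)(\log_2n)+O(1)$. So for large $j$ there are sections
$$B\subset\big[2^{j^2},2^{j^2+j}\big],\qquad A\subset\big[2^{j^2+j},2^{(j+1)^2}\big]$$
with the same $j+O(1)$ levels. On $A$ the sequence $\delta_0(1/n)$ is constant, so $\sigma_0(A)\approx j^{1/p}$ by Lemma \ref{losc}. On $B$ the sequence $\delta_1(1/n)$ is constant. By Lemma \ref{ldoub}, each block of $X_0$ then contains boundedly many points of $B$, so $\sigma_0(B)\approx1$. Thus (S) fails.

For $(X_0',X_1')$ the blocks are the same and $\rho$ is inverted. Sections chosen in the same way give $\sigma_0(A)\approx j^{1/p'}$ and $\sigma_0(B)\approx j$. So (S) fails again.\HF

Part 2 rests on the following proposition. Its second step is a change of density in the manner of Maurey \cite{Ma}. Its third step adapts Cwikel's construction for decomposable lattices \cite{Cw}. Orbits between couples of weighted Lebesgue spaces were described by Ovchinnikov \cite{Ov}.

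\begin{propo}\label{porb}\ \\
Let $(E_0,E_1)$ be a couple of Banach sequence lattices with the Fatou property. Suppose that $\|z\|_0=\sup_I\|z\|_I$, where $I$ runs over a partition of $\N$ and $\|z\|_I$ is a weighted $\ell^p$-norm of $z\chi_I$. Let $x\in E_0+E_1$, and let $\eta$ be a positive function on a finite set with a finite measure. If
$$\KK_{a,b}(\eta;L^p,L^\infty)\le\KK_{a,b}(x;E_0,E_1)\qquad\hbox{for all }N,a,b,$$
then $\eta=Tx$ for a finite matrix $T:(E_0,E_1)\to(L^p,L^\infty)$ whose norm is bounded by an absolute constant.
\end{propo}
\pr
Put $Y_j=\|\eta\chi_{\{\eta>2^{j+5}\}}\|_{L^p}$ for $j\in\Z$. Fix $j_*$ with $2^{j_*+5}<\min\eta$, and let $\mathcal J$ be the finite set $\{j\ge j_*:Y_j>0\}$.

\smallskip\noindent{\it Step 1.} For $j\in\mathcal J$ let $\nu_j\ge0$, and let $A_j\subset\N$ satisfy $\|x\chi_{A_j^c}\|_1\le2^{j+1}$. We claim that
\begin{equation}\label{emod}
\sum_j\nu_jY_j^p\le16^p\sup_I\sum_j\nu_j\|x\chi_{A_j}\|_I^p,
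\end{equation}
where terms with $\nu_j=0$ are omitted. By homogeneity in $\nu$, it suffices to bound the left side by $16^p$ when $\nu\ne0$ and the supremum is at most $1$.

Replace $A_j$ by $\bigcap_{i\le j}A_i$. The sets now decrease, and $\|x\chi_{A_j^c}\|_1\le2^{j+2}$. Round each nonzero partial sum $\sum_{i\le j}\nu_i$ down to an integer power of $2^p$, and let $\tilde\nu$ be the sequence with these partial sums. By Abel summation,
$$\sum_j\tilde\nu_jc_j\le\sum_j\nu_jc_j\le2^p\sum_j\tilde\nu_jc_j$$
for every nonincreasing sequence $c_j\ge0$. So it is enough to show that $\sum_j\tilde\nu_jY_j^p\le8^p$.

Let $j_1<\dots<j_N$ be the support of $\tilde\nu$. Put $a_k^p=\tilde\nu_{j_1}+\dots+\tilde\nu_{j_k}$ and $b_k=2^{-j_{k+1}-2}$. Then $a_{k+1}\ge2a_k$. Split $x$ along the $N+1$ sets
$$A_{j_1}^c,\quad A_{j_1}\setminus A_{j_2},\quad\dots,\quad A_{j_{N-1}}\setminus A_{j_N},\quad A_{j_N}.$$
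The pieces $x^0,\dots,x^N$ satisfy $\|\sum_{k\ge1}\pm a_kx^k\|_I^p=\sum_j\tilde\nu_j\|x\chi_{A_j}\|_I^p\le1$, and $b_k\|x^k\|_1\le1$ for $k<N$. So $\KK_{a,b}(x)\le1$. By hypothesis, $\eta=\eta_0+\dots+\eta_N$ with
$$\max_\pm\Big\|\sum_{k\ge1}\pm a_k\eta_k\Big\|_{L^p}\le2,\qquad\|\eta_k\|_{L^\infty}\le2^{j_{k+1}+3}\quad(k<N).$$
Averaging over the signs shows that $h=\max_{k\ge1}a_k|\eta_k|$ satisfies $\|h\|_{L^p}\le2$.

Consider a point where $\eta>2^{j_1+5}$, and let $k$ be the largest index with $\eta>2^{j_k+5}$. At this point $|\eta_0+\dots+\eta_{k-1}|\le2^{j_k+4}<\eta/2$. Hence $a_k\eta\le2a_k\sum_{i\ge k}|\eta_i|\le4h$, and
$$\sum_j\tilde\nu_j\eta^p\chi_{\{\eta>2^{j+5}\}}=a_k^p\eta^p\le4^ph^p.$$
At the other points the left side vanishes. Integration proves (\ref{emod}).

\smallskip\noindent{\it Step 2.} The claim of Step 1 holds for some truncation of $x$, with constant $2\cdot16^p$. Otherwise take a counterexample for each truncation, normalized by $\sum\nu_jY_j^p=1$. Along a subsequence the $\nu_j$ converge and the $\chi_{A_j}$ converge pointwise. By the Fatou property the limit contradicts (\ref{emod}). We replace $x$ by such a truncation.

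Call $(j,A)$ {\it admissible} if $j\in\Z$, $A\subset\supp x$ and $\|x\chi_{A^c}\|_1\le2^j$. Let $\pi$ be a probability on the finitely many admissible pairs with $j\in\mathcal J$. Put
$$\pi_j=\sum_A\pi(j,A),\qquad\nu_j=\pi_jY_j^{-p},\qquad A_j=\Big\{\sum_A\pi(j,A)\chi_A\ge\pi_j/2\Big\}.$$
Then $\pi_j\chi_{A_j}\le2\sum_A\pi(j,A)\chi_A$, and the same inequality holds for the complements. In particular $\|x\chi_{A_j^c}\|_1\le2^{j+1}$. Therefore
$$1\le4\cdot16^p\max_I\sum_{j,A}\pi(j,A)\,Y_j^{-p}\|x\chi_A\|_I^p.$$
We apply von Neumann's minimax theorem. It gives a probability $(\mu_I)$ on the sets $I$ meeting $\supp x$ for which the seminorm
$$\|z\|_\mu=\Big(\sum_I\mu_I\|z\|_I^p\Big)^{1/p}\le\|z\|_0$$
satisfies, for $j\in\mathcal J$,
\begin{equation}\label{eYd}
Y_j\le64\,d_j,\qquad\hbox{where }\ d_j=\min\{\|x\chi_A\|_\mu:(j,A)\hbox{ admissible}\}.
\end{equation}
Since $d_j$ is nonincreasing and $Y_j=Y_{j_*}$ for $j<j_*$, (\ref{eYd}) holds for all $j\in\Z$.

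\smallskip\noindent{\it Step 3.} Intersecting minimizers in (\ref{eYd}) over the indices $i\le j$, we get decreasing sets $A_j\subset\supp x$ with
$$\|x\chi_{A_j}\|_\mu\le d_j,\qquad\|x\chi_{A_j^c}\|_1\le2^{j+1}.$$
The sequence $d_j$ takes finitely many values and vanishes for large $j$. Let $l$ run over the finitely many integers for which $\mathcal G_l=\{j:2^{-l-1}<d_j\le2^{-l}\}$ is nonempty. Put
$$s_l=\max\mathcal G_l,\qquad k_l=\min\{j:d_j\le2^{-l-2}\},\qquad B_l=A_{s_l-2}\setminus A_{k_l}.$$
If $l'$ comes at least four places after $l$ in the list, then $s_{l'}-2\ge k_l$, so $B_l\cap B_{l'}=\emptyset$. Thus each point lies in at most four of the sets $B_l$.

Suppose that $x\chi_{B_l}=z^0+z^1$ with $\|z^1\|_1\le2^{s_l-2}$. Let $B$ be the subset of $B_l$ where $|z^1|\ge|x|/2$. The pair $(s_l,A_{s_l-2}\setminus B)$ is admissible, so
$$2^{-l-1}<d_{s_l}\le\|x\chi_{B_l\setminus B}\|_\mu+\|x\chi_{A_{k_l}}\|_\mu\le2\|z^0\|_\mu+2^{-l-2}.$$
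Consequently $2^l\|z^0\|_\mu+2^{-s_l}\|z^1\|_1\ge\frac18$ for every decomposition $x\chi_{B_l}=z^0+z^1$. The Hahn--Banach theorem gives a functional $\zeta_l$ with
$$\zeta_l(x)=1,\qquad|\zeta_l(z)|\le8\min\big(2^l\|z\chi_{B_l}\|_\mu,\ 2^{-s_l}\|z\|_1\big).$$

Let $\eta^l$ be the restriction of $\eta$ to $\bigcup_{j\in\mathcal G_l}\{2^{j+5}<\eta\le2^{j+6}\}$. These functions have disjoint supports. By (\ref{eYd}) their sum is $\eta$ and $\|\eta^l\|_{L^p}\le2^{6-l}$. Also $\|\eta^l\|_{L^\infty}\le2^{s_l+6}$. So $Tz=\sum_l\zeta_l(z)\eta^l$ satisfies $Tx=\eta$, $\|Tz\|_{L^\infty}\le2^9\|z\|_1$ and
$$\|Tz\|_{L^p}\le2^9\Big(\sum_l\|z\chi_{B_l}\|_\mu^p\Big)^{1/p}\le2^{11}\|z\|_0.$$
\HF

\noindent{\bf Proof of Theorem \ref{tD}, part 2}\\
For any operator $T$ between two couples, $\KK_{a,b}(Tf)\le\|T\|\KK_{a,b}(f)$. Hence the statement on $Z$ follows from the first assertion. By the same inequality and Lemma \ref{lred}, it suffices to treat $y\preceq x$ in $\OEE$, with $y$ finitely supported.

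Let $I$ be a block of $X_0$ meeting $\supp y$. By Lemma \ref{ldoub}, $\la$ takes boundedly many values on $I\cap I'$ for every block $I'$ of $X_1$. Together with Lemma \ref{llevel}, this gives, for $z$ supported in $I$,
\begin{equation}\label{eLp}
\|z\|_1\approx\sup_m\|\Delta_mz\|_1,\qquad\|z\|_0^p\approx\sum_m\|\Delta_mz\|_0^p\approx\sum_m2^{mp}\|\Delta_mz\|_1^p.
\end{equation}
Give each point $m$ of the finite set $\la(I\cap\supp y)$ the mass $2^{mp}$, and put $\eta(m)=\|y\chi_{I\cap D_m}\|_1$. Choose functionals $\xi_m$ of norm one on $E_1$, supported in $I\cap D_m$, with $\xi_m(y)=\eta(m)$. By (\ref{eLp}), the maps
$$z\mapsto(\xi_m(z))_m,\qquad h\mapsto\sum_m\frac{h(m)}{\eta(m)}\,y\chi_{I\cap D_m}$$
have norm $\lesssim1$ from $\OEE$ to $(L^p,L^\infty)$ and from $(L^p,L^\infty)$ to $\OEE$. They send $y$ to $\eta$ and $\eta$ to $y\chi_I$.

The first map shows that $\KK_{a,b}(\eta;L^p,L^\infty)\lesssim\KK_{a,b}(x;E_0,E_1)$. By Lemma \ref{ldoub}, Proposition \ref{porb} applies after an equivalent renorming of $E_0$ and a rescaling of $x$. Composing with the second map, we obtain a finite matrix $T_I=\chi_IT_I$ with $T_Ix=y\chi_I$ and $\|T_I\|\lesssim1$. Exchanging the two spaces, we obtain such a matrix $T'_{I'}$ for each block $I'$ of $X_1$. For blocks which miss $\supp y$ we take the zero matrix.

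Let $H$ be the union of those blocks of $X_0$ that are contained in a block of $X_1$. Put
$$T=\sum_{I\not\subset H}T_I+\chi_H\sum_{I'}T'_{I'}.$$
Then $Tx=y$. A block of $X_0$ meets the range of at most one of the summands. A block of $X_1$ meets the ranges of at most three, since it meets at most two blocks $I\not\subset H$. Both norms are equivalent to suprema over blocks, so $\|T\|\lesssim1$.\HF

We finish with the associate couples.

\begin{coro}\label{cdual}\ \\
Let $X_0,X_1$ be as in Theorem \ref{tD}. An r.i.\ space $Z$ is an interpolation space for $(X_0',X_1')$ if and only if $Z'$ is one of the interpolation spaces for $(X_0,X_1)$ described there.
\end{coro}
\pr
By duality, $Z$ is intermediate for $(X_0',X_1')$ exactly when $Z'$ is intermediate for $\OX$.

Suppose that $Z'$ is an interpolation space. By Lemma \ref{ldoub}, $E(X_i')$ is an $\ell^1$-sum of weighted $\ell^{p'}$-spaces. So $X_i'$ has absolutely continuous norm, and its dual is $X_i$. If $T$ acts on $(X_0',X_1')$, then $T^*$ acts on $\OX$, and hence on $Z'$. Thus $|\int g\,Tf|\lesssim\|T\|\|f\|_Z\|g\|_{Z'}$ for bounded $g$, and $T$ is bounded on $Z=Z''$.

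Conversely, let $Z$ be an interpolation space, and let $g\preceq f\in Z'$. By the preceding proof, each truncation of $g^\flat$ equals $Tf^\flat$ for a finite matrix $T$ of norm $\lesssim1$ on $\OEE$. The transpose of $JT\mathcal A$ has norm $\lesssim1$ on $(X_0',X_1')$, and hence on $Z$. So $JT\mathcal A$ has norm $\lesssim1$ on $Z'$. The Fatou property gives $\|g\|_{Z'}\le\|Jg^\flat\|_{Z'}\lesssim\|f\|_{Z'}$.\HF

\begin{thebibliography}{99}
\bibitem{AFG} I. Ahmed, A. Fiorenza, A. Gogatishvili, Holmstedt's formula for the $K$-functional: the limit case $\theta_0=\theta_1$, arXiv:2210.12377.
\bibitem{BS} C. Bennett, R. Sharpley, {\it Interpolation of Operators}, Academic Press, 1988.
\bibitem{BK} Yu. A. Brudny\u\i, N. Ya. Krugljak, {\it Interpolation Functors and Interpolation Spaces I}, North-Holland, 1991.
\bibitem{CFG} C. Capone, M. R. Formica, R. Giova, Grand Lebesgue spaces with respect to measurable functions, Nonlinear Anal. 85 (2013), 125--131.
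\bibitem{Cw} M. Cwikel, $K$-divisibility of the $K$-functional and Calder\'on couples, Ark. Mat. 22 (1984), 39--62.
\bibitem{DF} G. Di Fratta, A. Fiorenza, A direct approach to the duality of grand and small Lebesgue spaces, Nonlinear Anal. 70 (2009), 2582--2592.
\bibitem{Do} L. R. Ya. Doktorski, Reiteration formulae for the real interpolation method including $\mathcal L$ or $\mathcal R$ limiting spaces, arXiv:2010.03836.
\bibitem{DFS1} L. R. Ya. Doktorski, P. Fern\'andez-Mart\'\i nez, T. M. Signes, Reiteration theorem for $\mathcal R$ and $\mathcal L$-spaces with the same parameter, arXiv:2108.00411.
\bibitem{DFS2} L. R. Ya. Doktorski, P. Fern\'andez-Mart\'\i nez, T. M. Signes, Reiteration formulae for the real interpolation method including limiting $\mathcal L$ or $\mathcal R$ spaces, arXiv:2201.05568.
\bibitem{FS} P. Fern\'andez-Mart\'\i nez, T. M. Signes, General reiteration theorems for $\mathcal R$ and $\mathcal L$ classes: case of right $\mathcal R$-spaces and left $\mathcal L$-spaces, arXiv:2010.06940.
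\bibitem{FFGKR} A. Fiorenza, M. R. Formica, A. Gogatishvili, T. Kopaliani, J. M. Rakotoson, Characterization of interpolation between Grand, small or classical Lebesgue spaces, Nonlinear Anal. 177 (2018), 422--453; arXiv:1709.05892.
\bibitem{FFGR} A. Fiorenza, M. R. Formica, A. Gogatishvili, J. M. Rakotoson, Some new results related to Lorentz $G\Gamma$-spaces and interpolation, arXiv:1903.09118.
\bibitem{FK} A. Fiorenza, G. E. Karadzhov, Grand and small Lebesgue spaces and their analogs, Z. Anal. Anwend. 23 (2004), 657--681.
\bibitem{GP} J. Gustavsson, J. Peetre, Interpolation of Orlicz spaces, Studia Math. 60 (1977), 33--59.
\bibitem{Ka} N. J. Kalton, Calder\'on couples of rearrangement invariant spaces, Studia Math. 106 (1993), 233--277.
\bibitem{Ma} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$, Ast\'erisque 11 (1974).
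\bibitem{OS} E. Ostrovsky, L. Sirota, Fundamental function for Grand Lebesgue Spaces, arXiv:1509.03644.
\bibitem{Ov} V. I. Ovchinnikov, Interpolation orbits in couples of $L_p$ spaces, C. R. Math. Acad. Sci. Paris 334 (2002), 881--884.
\bibitem{Sp} G. Sparr, Interpolation of weighted $L_p$-spaces, Studia Math. 62 (1978), 229--271.
\end{thebibliography}

\end{document}
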